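\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{{\restriction}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large The non-existence of $\theta$-mad families\\ without large cardinals}

\medskip
\textbf{\small Abstract}
\end{center}

{\small For every uncountable $\theta=\theta^{<\theta}$ we construct, in $ZFC$ alone, a model of $ZF+DC_\theta$ with no $\theta$-mad families. This removes the supercompact cardinal from a consistency result of Horowitz and Shelah and answers their question about its strength. We also prove in $ZF$ that $2^\mu=\mu^+$ implies the existence of a $\mu^+$-mad family.}

\textbf{\large Introduction}

Mathias [Ma] showed that infinite mad families on $\omega$ are never analytic, and used a Mahlo cardinal to obtain a model of $ZF+DC$ without them. T\"ornquist [To] lowered the hypothesis to an inaccessible, and Horowitz and Shelah [HwSh:1090] eliminated it. This paper concerns the same problem at uncountable cardinals.

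\textbf{Definition 1:} Let $\theta$ be an infinite regular cardinal. A family $\A\subseteq[\theta]^\theta$ is \emph{$\theta$-almost disjoint} if any two distinct members meet in a set of size $<\theta$. It is \emph{$\theta$-mad} if it is maximal with this property and $|\A|\geq\theta$. (The last requirement excludes trivial examples such as $\{\theta\}$.)

The earlier non-existence results for $\theta>\aleph_0$ use strong hypotheses. Horowitz and Shelah [HwSh:1145] ruled out $\Sigma^1_1(\theta)$ $\theta$-mad families starting from a supercompact cardinal. L\"ucke and M\"uller [LM] and Schlutzenberg [Sc] ruled out $\Sigma_1$-definable ones with suitable parameters, at limits of measurable cardinals and, in [LM], at $\omega_1$ under large cardinals. Chan, Jackson and Trang [CJT] studied the problem under determinacy, where $DC_{\omega_1}$ fails.

The closest result is the main theorem of [HwSh:1168]. If $\theta$ is a Laver-indestructible supercompact cardinal and $\kappa>\theta$ is regular, then there is a model of $ZF+DC_{<\kappa}$ with no $\theta$-mad families, which has the same cardinals and the same $H(\theta)$ as the ground model. That paper ends by asking for the consistency strength of $ZF+DC_\theta+$``there are no $\theta$-mad families'' for some $\theta>\aleph_0$; see also Question 3 of [HwSh:1145]. We show that no large cardinal is needed, at any $\theta$.

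\textbf{Theorem 2:} Suppose that $\theta=\theta^{<\theta}>\aleph_0$. There are a generic extension $V_2$ of $V$ and an inner model $V_1$ of $V_2$ containing $V$ such that:

a. $V_1\models ZF+DC_\theta+$``there are no $\theta$-mad families''.

b. Every regular cardinal $\leq\theta^+$ remains regular. If $2^\theta=\theta^+$, then all cardinals and cofinalities are preserved.

Under $GCH$ this applies to every regular uncountable $\theta$. Hence the theory in clause (a) is equiconsistent with $ZFC$, for instance for $\theta=\aleph_1$, $\aleph_2$ or $\aleph_{\omega+1}$.

Two features of [HwSh:1168] are absent from Theorem 2. We obtain $DC_{<\kappa}$ only for $\kappa=\theta^+$, and we leave larger $\kappa$ open. We also add reals, so $H(\theta)$ changes. The next theorem shows that $H(\theta)$ has to change whenever $\theta=\theta^{<\theta}$ is a successor cardinal. Thus a construction that keeps $H(\theta)$ requires at least a weakly inaccessible cardinal.

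\textbf{Theorem 3 ($ZF$):} If $\mu$ is an infinite cardinal and $|\mathcal P(\mu)|=\mu^+$, then there is a $\mu^+$-mad family.

The outline of the proof of Theorem 2 comes from [HwSh:1090] and [HwSh:1168]: we generically choose an iteration along a well-founded partial order, pass to a model of hereditarily definable sets, and amalgamate two copies of a name. In [HwSh:1168], a $\theta$-complete ultrafilter makes the two copies meet in a large set. We use a probabilistic argument instead. A condition specifies a probability distribution for a small part of the generic object. We arrange that the two copies are positively correlated, so that an ordinal which can enter one of them can enter both. It follows that each $\theta$-almost disjoint family of $V_1$ is contained in an intermediate extension, and a later fast-growing set shows that it is not maximal.

The use of a closed auxiliary order follows the analysis of Mitchell's forcing [Mi]. The idea of mixing two extensions by a coin toss is adapted from the approximation arguments of Mitchell [Mi] and Hamkins [Ha]. The ``rules'' of Definition 6 are local strategies with shared randomness, as in hidden-variable models.

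\textbf{\large Proof of the main result}

Fix $\theta=\theta^{<\theta}>\aleph_0$. We write $q\leq p$ when $q$ is stronger than $p$.

For a set $d$, give $2^d$ the product $\sigma$-algebra. Its members are called \emph{events}, and a probability measure on it is called a \emph{law}. Each event depends on countably many coordinates. If $d\subseteq d'$, we regard events on $2^d$ as events on $2^{d'}$. We put $[e]=\{y:y(e)=1\}$, and write $\nu|E$ for $\nu$ conditioned on an event $E$ of positive measure. A \emph{seed} is a point $\rho$ of some cube $[0,1]^I$. Seeds are always sampled from the product Lebesgue measure, independently of everything else. If $K(y,\rho)$ is a measurable map, then $K\nu$ denotes the law of $K(y,\rho)$ when $y$ has law $\nu$. Note that $\nu'\ll\nu$ implies $K\nu'\ll K\nu$.

\textbf{Observation 4:} a. If $\nu'\ll\nu$, then $\nu'$ has the same null sets as $\nu|E$ for some event $E$.

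b. Let $d\subseteq d'$, and let $\nu'$ be a law on $2^{d'}$ with marginal $\nu$ on $2^d$. Then $\nu'=K\nu$ for some measurable $K$ such that $K(y,\rho)$ always extends $y$.

\textbf{Proof:} For (a), let $E$ be the set where the density is positive. For (b), well-order $d'\setminus d$. Recursively give $e$ the value $1$ iff $\rho(e)$ is below the conditional $\nu'$-probability of $[e]$ given the coordinates in $d$ and the earlier ones. $\square$

\textbf{Definition 5:} a. A \emph{frame} is a function $m$ on an ordinal $\gamma<\theta^+$ such that each $m(t)$ is a subset of $t$ which is a finite union of intervals $[\alpha,\beta)$, and $s\in m(t)$ implies $m(s)\subseteq m(t)$.

b. A set $w\subseteq\gamma$ is \emph{closed} if it is a finite union of such intervals and $m(t)\subseteq w$ for all $t\in w$.

c. A coordinate $(t,\xi)\in\gamma\times\theta$ is \emph{over $w$} if $t\in w$. We write $d\re w$ and $y\re w$ for the restrictions to the coordinates over $w$.

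Each $m(t)$ and each ordinal $\leq\gamma$ is closed, as are finite unions and intersections of closed sets.

\textbf{Definition 6:} Fix a frame $m$. For closed $v$ we define $\PP_v$ by induction on $\sup\{t+1:t\in v\}$.

A. A condition is a tuple $p=(d_p,\nu_p,W_p,F_p)$ such that:

a. $d_p\subseteq v\times\theta$ has size $<\theta$, and $\nu_p$ is a law on $2^{d_p}$.

b. $W_p$ is a family of $<\theta$ closed subsets of $v$ which contains the intersection of any two of its members.

c. $F_p$ is a set of $<\theta$ pairs $(t,\dot D)$, called \emph{promises at $t$}. Here $t\in v$, $m(t)\in W_p$, and $\dot D\subseteq\{\check\xi:\xi<\theta\}\times\PP_{m(t)}$ is a name for a club subset of $\theta$.

B. We let $p|E$ be $p$ with $\nu_p$ replaced by $\nu_p|E$. We write $q\ll p$ if $q$ and $p$ have the same $d,W,F$ and $\nu_q\ll\nu_p$. For $w\in W_p$, the condition $p\re w\in\PP_w$ consists of $d_p\re w$, the marginal of $\nu_p$ on these coordinates, the members of $W_p$ contained in $w$, and the promises at elements of $w$.

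C. A \emph{$p$-rule} with target $d\supseteq d_p$ is a measurable map $K$ sending $y\in2^{d_p}$ and a seed $\rho$ to an extension $K(y,\rho)\in2^d$ of $y$, such that for each $w\in W_p$, $K(y,\rho)\re w$ depends only on $y\re w$ and $\rho$.

D. $q\leq p$ iff the following hold:

(i) $d_q\supseteq d_p$, $W_q\supseteq W_p$ and $F_q\supseteq F_p$.

(ii) $\nu_q\ll K\nu_p$ for some $p$-rule $K$ with target $d_q$.

(iii) If $(t,\dot D)\in F_p$, $e=(t,\xi)\in d_q\setminus d_p$ and $\nu_q([e])>0$, then $(q|[e])\re m(t)\Vdash_{\PP_{m(t)}}\xi\in\dot D$.

We write $q\leq^*p$ if moreover $K$ can be chosen with $\nu_q=K\nu_p$. In that case the events on $2^{d_p}$ keep their measure.

The definition of $\PP_v$ depends only on $m\re v$. For closed $w\subseteq v$, $\PP_w$ is a suborder of $\PP_v$.

\textbf{Observation 7:} a. If $r\ll q$ then $r\leq q$. If $r\ll q\leq p$ then $r\leq p$.

b. Let $q\leq p$. Then $q\re w\leq p\re w$ for $w\in W_p$, and $q|E\leq p|E$ for every event $E$ on $2^{d_p}$ with $\nu_q(E)>0$.

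c. $\leq$ and $\leq^*$ are transitive.

d. Enlarging $W_p$ and $F_p$, and adding coordinates which are almost surely $0$, gives a $\leq^*$-extension of $p$, provided that the result is a condition. We call this \emph{padding}.

e. Let $w\in W_p$. Then $p\leq p\re w$. If $q\in\PP_w$ and $q\leq p\re w$, then there is $r\leq p$ with $r\re w=q$, $d_r=d_p\cup d_q$ and $F_r=F_p\cup F_q$.

f. $\PP_w\lessdot\PP_v$ for closed $w\subseteq v$. If $w\in W_p$, then $p$ and $p\re w$ force the same statements about $V^{\PP_w}$.

g. If $\nu_p(\bigcup_{n<\omega}E_n)=1$, then $\{p|E_n:\nu_p(E_n)>0\}$ is predense below $p$. Consequently, if $p,p_0,p_1$ have the same $d,W,F$ and $\nu_p$ is a convex combination of $\nu_{p_0}$ and $\nu_{p_1}$, then $p$ forces whatever both $p_0$ and $p_1$ force.

\textbf{Proof:} We argue by induction on $v$, as in the definition. The first part of (a), and (d), are immediate. The second part of (a) holds because $(r|[e])\re m(t)\ll(q|[e])\re m(t)$ whenever $\nu_r([e])>0$. For (b), a $p$-rule restricts to a $(p\re w)$-rule, and $(K\nu_p)|E=K(\nu_p|E)$. Clause (iii) is inherited, using (a).

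For (c), let $r\leq q\leq p$. Composing the two rules, with independent seeds, gives a $p$-rule. Clause (iii) for $e\notin d_q$ follows from $r\leq q$. For $e\in d_q\setminus d_p$ it follows from $q\leq p$, since $(r|[e])\re m(t)\leq(q|[e])\re m(t)$ by (b).

For (e), the coordinates in $d_p\setminus(d_p\re w)$ are over no member of $W_{p\re w}$, and no promise of $p\re w$ concerns them. So $p\leq p\re w$ by Observation 4(b). Now let $K$ witness $q\leq p\re w$, and let $g$ be the density of $\nu_q$ with respect to $K\nu_{p\re w}$. Regard $K$ as acting on $2^{d_p}$, leaving the coordinates outside $w$ as they are. This is a $p$-rule, since $w'\cap w\in W_{p\re w}$ for all $w'\in W_p$. Let $\nu_r=g\cdot K\nu_p$, and let $W_r$ be generated by $W_p\cup W_q$ under intersections. Then $r\re w=q$. All new coordinates are over $w$, so clause (iii) for $r\leq p$ follows from clause (iii) for $q\leq p\re w$.

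For (f), the conditions $p$ with $w\in W_p$ are dense. If such a $p$ extends $q\in\PP_w$, then so does $p\re w$, by restricting the rule. Now apply (e).

For (g), if $r\leq p$ then $\nu_r(E_n)>0$ for some $n$, and $r|E_n$ extends both $r$ and $p|E_n$. For the last assertion we may assume that both coefficients are positive. By Observation 4(a), $p_i$ is equivalent to some $p|E_i$, and $\nu_p(E_0\cup E_1)=1$. $\square$

\textbf{Claim 8:} If $q\leq p$, then there is $p'\leq^*p$ with $q\ll p'$.

\textbf{Proof:} Let $\nu_q\ll\lambda=K\nu_p$, where $K$ is a $p$-rule. We modify $K$ so that the promises are also kept outside the support of $\nu_q$.

Let $B$ be the set of $e=(t,\xi)\in d_q\setminus d_p$ such that $p$ has a promise at $t$. For $e\in B$, the Radon--Nikodym theorem gives an event $E_e$, depending only on coordinates over $m(t)$, such that for all events $Z$ depending only on those coordinates,
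\[
\nu_q(Z\cap[e])=0\iff\lambda(Z\cap E_e)=0.\tag{1}
\]
Define $T:2^{d_q}\to2^{d_q}$ by $T(z)(e)=0$ if $e\in B$ and $z\notin E_e$, and $T(z)(e)=z(e)$ otherwise. For each closed $w$, $T(z)\re w$ depends only on $z\re w$. So $T\circ K$ is a $p$-rule. Let $p'$ be $q$ with its law replaced by the image of $\lambda$ under $T$.

By (1), $\nu_q([e]\setminus E_e)=0$ for $e\in B$. Thus each single coordinate is $\nu_q$-almost surely unchanged by $T$. Since events depend on countably many coordinates, $\nu_q(Z\mathbin\triangle T^{-1}Z)=0$ for every event $Z$. Hence $\nu_{p'}(Z)=0$ implies $\nu_q(Z)=\nu_q(T^{-1}Z)=0$, that is, $q\ll p'$.

It remains to check (iii). Let $e=(t,\xi)\in B$, and let $Z$ be an event over $m(t)$ with $\nu_q(Z\cap[e])=0$. Then $T^{-1}Z$ is also an event over $m(t)$, and $\nu_q(T^{-1}Z\cap[e])=0$. Since $T^{-1}[e]\subseteq E_e$, (1) gives
\[
\nu_{p'}(Z\cap[e])\leq\lambda(T^{-1}Z\cap E_e)=0.
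\]
So if $\nu_{p'}([e])>0$, then $\nu_q([e])>0$ and $(p'|[e])\re m(t)\ll(q|[e])\re m(t)$. The latter condition forces $\xi\in\dot D$ for all $(t,\dot D)\in F_p$. $\square$

The \emph{union} of a $\leq^*$-decreasing sequence of length $<\theta$ is obtained by taking the unions of the components $d,W,F$, together with the unique law having the given marginals. A $\leq^*$-decreasing sequence is \emph{continuous} if each term with a limit index is the union of the earlier terms.

\textbf{Claim 9:} If $\eta<\theta$ is a limit ordinal and $(p_i:i<\eta)$ is continuous, then its union $p$ satisfies $p\leq^*p_i$ for all $i<\eta$.

\textbf{Proof:} Compose the rules witnessing $p_{j+1}\leq^*p_j$ for $i\leq j<\eta$, with independent seeds, taking unions of the outputs at limit stages. By induction on $j$, this gives a $p_i$-rule $K_i$ with $K_i\nu_{p_i}=\nu_p$.

We prove (iii) by induction on $t$, for all $i$ at once. Let $(t,\dot D)\in F_{p_i}$ and $e=(t,\xi)\in d_p\setminus d_{p_i}$, with $\nu_p([e])>0$. Choose $j>i$ with $e\in d_{p_j}$. Then $(p_j|[e])\re m(t)$ forces $\xi\in\dot D$, so it suffices to show that
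\[
(p|[e])\re m(t)\leq(p_j|[e])\re m(t).
\]
Clause (ii) is witnessed by the restriction of $K_j$. For clause (iii), let $e'=(t',\xi')$ be a relevant coordinate, so $t'\in m(t)$. We have $(p|([e]\cap[e']))\re m(t')\ll(p|[e'])\re m(t')$, and the induction hypothesis applies to $t'<t$. $\square$

Call $\mathcal C\subseteq\PP_v$ \emph{rich} if it is closed under unions of countable continuous sequences, and whenever $p\in\mathcal C$ and $r\leq p$, there are $p'\in\mathcal C$ and an event $E$ with $p'\leq^*p$ and $p'|E\leq r$. By Claim 8 and Observation 4(a), $\PP_v$ itself is rich.

\textbf{Claim 10:} a. Suppose that $\mathcal C$ is rich, $p\in\mathcal C$, and $p$ forces that $\dot\tau$ is an ordinal. Then there are $p'\leq^*p$ in $\mathcal C$ and countably many disjoint events $E_n$, of total $\nu_{p'}$-measure $1$, such that each $p'|E_n$ decides $\dot\tau$.

b. $\PP_v$ preserves the regularity of all regular cardinals $\leq\theta$.

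\textbf{Proof:} a. We build a continuous sequence $(p_i)$ in $\mathcal C$, starting at $p$, and disjoint events $E_i$ of positive measure. At a countable stage $i$, stop if $U=\bigcup_{j<i}E_j$ has measure $1$. Otherwise choose $r\leq p_i|U^c$ deciding $\dot\tau$. By richness there are $p_{i+1}\leq^*p_i$ in $\mathcal C$ and $E_i$ with $p_{i+1}|E_i\leq r$. The set $E_i\cap U$ is null, and we remove it from $E_i$.

The measures of the $E_i$ do not change at later stages, so the construction stops at a countable stage. The last condition is as required, by Observation 7(b).

b. By (a), Claim 9 and Observation 7(g), for every function $f:\eta\to Ord$ in the extension with $\eta<\theta$ there is $f'\in V$ such that each $f'(i)$ is a countable set containing $f(i)$. $\square$

We can now describe the model.

\textbf{Definition 11:} a. Let $\KK$ be the set of frames, ordered by end-extension. It is closed under unions of chains of length $\leq\theta$, so it adds no $\theta$-sequences of ordinals. Let $\mathbf m$ be the union of the generic set, a function on $\theta^+$.

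b. In $V[\mathbf m]$, let $\PP=\bigcup_{\gamma<\theta^+}\PP_\gamma$, where $\PP_\gamma\in V$ is defined from $\mathbf m\re\gamma$. By Observation 7, $\PP_\gamma\lessdot\PP$. Let $G\subseteq\PP$ be generic over $V[\mathbf m]$, let $G_\gamma=G\cap\PP_\gamma$, and let $V_2=V[\mathbf m][G]$.

c. Let $V_1$ be the class of sets hereditarily definable in $V_2$ from an element of $V$ and a $\theta$-sequence of ordinals.

The pairs $(m,p)$ with $m\in\KK$ and $p\in\PP_{dom(m)}$ are dense in $\KK*\dot\PP$, and we use them as its conditions. By genericity, $\mathbf m(t)=t$ for unboundedly many $t<\theta^+$.

\textbf{Claim 12:} a. $\PP$ is $\theta^+$-cc in $V[\mathbf m]$.

b. Every $\theta$-sequence of ordinals in $V_2$ belongs to $V[G_\gamma]$ for some $\gamma<\theta^+$.

c. Clause (b) of Theorem 2 holds.

d. $V_1$ is closed under $\theta$-sequences in $V_2$, and $V_1\models ZF+DC_\theta$.

\textbf{Proof:} a. Let $S$ be the stationary set of $\alpha<\theta^+$ of cofinality $\theta$ which are limits of ordinals $t$ with $\mathbf m(t)=t$. If $\alpha\in S$, then every closed $w\subseteq\alpha$ is either bounded in $\alpha$ or equal to $\alpha$. Indeed, an unbounded $w$ contains a final segment of $\alpha$, and so includes $\mathbf m(t)=t$ for arbitrarily large $t<\alpha$.

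Let $p_\alpha\in\PP$ for $\alpha\in S$. By padding, assume $\alpha\in W_{p_\alpha}$, and put $q_\alpha=p_\alpha\re\alpha$. There is $\beta_\alpha<\alpha$ such that the coordinates and promises of $q_\alpha$ are over $\beta_\alpha$, and every member of $W_{q_\alpha}\setminus\{\alpha\}$ is contained in $\beta_\alpha$. If $|d|<\theta$, there are at most $2^{|d|+\aleph_0}\leq\theta$ laws on $2^d$. So by Fodor's lemma the triple $(\beta_\alpha,d_{q_\alpha},\nu_{q_\alpha})$ is constant on a stationary set. Choose $\alpha<\alpha'$ in this set with $p_\alpha\in\PP_{\alpha'}$.

Let $r\in\PP_{\alpha'}$ be obtained by padding $p_\alpha$ with $W_{q_{\alpha'}}$ and $F_{q_{\alpha'}}$. The marginal of $\nu_r$ on $d_{q_{\alpha'}}$ is $\nu_{q_{\alpha'}}$. The other coordinates of $r$ are over $\alpha'\setminus\alpha$. No promise of $q_{\alpha'}$ concerns them, and the only member of $W_{q_{\alpha'}}$ over which they lie is $\alpha'$, which places no restriction on a $q_{\alpha'}$-rule. Thus $r\leq q_{\alpha'}$ by Observation 4(b). By Observation 7(e), $r$ is compatible with $p_{\alpha'}$, and hence so is $p_\alpha$.

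b. By (a), such a sequence has a name involving at most $\theta$ conditions. This name belongs to $V$ and is a $\PP_\gamma$-name for some $\gamma<\theta^+$.

c. For regular cardinals $\leq\theta$ use (b) and Claim 10(b). For $\theta^+$ use (a) and the closure of $\KK$. If $2^\theta=\theta^+$ then $|\KK|=\theta^+$, so the larger regular cardinals are preserved as well.

d. This is the usual argument for Solovay-type models, as in [HwSh:1168]. The class $V$ is definable in $V_2$ from a parameter in $V$, so $V_1$ is an inner model of $ZF$. Any $\theta$ definitions and their parameters can be coded by one element of $V$ and one $\theta$-sequence of ordinals. This gives closure under $\theta$-sequences, and $DC_\theta$ follows from choice in $V_2$. $\square$

\textbf{Claim 13:} For every $\beta<\theta^+$ there is an unbounded $x\subseteq\theta$ in $V_2$ such that $|x\setminus D|<\theta$ for every club $D\subseteq\theta$ in $V[G_\beta]$.

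\textbf{Proof:} Choose $t\geq\beta$ with $\mathbf m(t)=t$. Let $x$ be the set of $\xi$ such that $\nu_p([(t,\xi)])=1$ for some $p\in G$ with $(t,\xi)\in d_p$.

A club $D\in V[G_t]$ has a name $\dot D$ as in Definition 6, and by padding, some $p\in G$ contains the promise $(t,\dot D)$. If $\xi\in x$ and $(t,\xi)\notin d_p$, take $q\leq p$ in $G$ with $\nu_q([(t,\xi)])=1$. By (iii), $q\re t\in G_t$ forces $\xi\in\dot D$. So $|x\setminus D|<\theta$.

To see that $x$ is unbounded, let $\xi_0<\theta$ and let $p$ be a condition with $t\in W_p$. As $\theta$ is regular in $V^{\PP_t}$, there are $q\leq p\re t$ in $\PP_t$ and $\xi>\xi_0$ such that $(t,\xi)\notin d_p$ and $q\Vdash\xi\in\dot D$ for all $(t,\dot D)\in F_p$. Take $r$ as in Observation 7(e), and add to it the coordinate $(t,\xi)$ with constant value $1$. The result extends $r$ and forces $\xi\in x$. $\square$

\textbf{Main Claim 14:} If $\A\in V_1$ is $\theta$-almost disjoint, then $\A\subseteq V[G_\beta]$ for some $\beta<\theta^+$.

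The proof needs three claims, for which we work in $V$ with the following data. Let $m$ be a frame with domain $\gamma=\beta+\eta$. Let $\pi$ be the permutation of $\theta^+$ which interchanges $\beta+i$ and $\gamma+i$ for each $i<\eta$ and fixes everything else. Extend $m$ to a frame $m^+$ on $\gamma+\eta$ by $m^+(\gamma+i)=\pi[m(\beta+i)]$. The sets
\[
u=\beta,\qquad v_0=\gamma,\qquad v_1=\pi[\gamma]
\]
are closed, with $v_0\cap v_1=u$ and $v_0\cup v_1=\gamma+\eta$. The map $\pi$ preserves finite unions of intervals, and $m^+(\pi t)=\pi[m^+(t)]$. It therefore acts on coordinates, by $(t,\xi)\mapsto(\pi t,\xi)$, and recursively on conditions and names. This gives an automorphism of $\PP_{\gamma+\eta}$ of order at most $2$ which fixes $\PP_u$ pointwise.

Suppose also that $\dot a$ is a $\PP_{v_0}$-name and that $p^*\in\PP_{v_0}$ forces $\dot a\in[\theta]^\theta\setminus V[G_u]$.

Call $q\in\PP_{\gamma+\eta}$ a \emph{twin} if $\pi q=q$, $\{u,v_0,v_1\}\subseteq W_q$, and
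\[
\int h\cdot(h\circ\pi)\,d\nu_q\ \geq\ \Big(\int h\,d\nu_q\Big)^2\tag{2}
\]
for every bounded measurable real function $h$ depending only on the coordinates over $v_0$.

\textbf{Claim 15:} There is a twin $q_0\leq p^*,\pi p^*$ which forces $\dot a\neq\pi\dot a$.

\textbf{Proof:} Let $p\leq p^*$ be in $\PP_{v_0}$, with $u\in W_p$. By Observation 4(b), write $\nu_p=L\nu_{p\re u}$. Sample $z$ from $\nu_{p\re u}$, and let $y_i=L(z,\rho_i)$ for $i<2$, with independent seeds. We call $(y_0,y_1)$ the \emph{double sample} of $p$. Its law is determined by
\[
\Pr(y_0\in E_0,\ y_1\in E_1)=\int\nu_p(E_0\mid z)\,\nu_p(E_1\mid z)\,d\nu_{p\re u}(z).\tag{3}
\]
If $p'\leq^*p$, then the new coordinates over $u$ are computed from $z$ and a seed alone, because $u\in W_p$. So they do not change the conditional probabilities in (3). Thus the double sample of $p'$, restricted to $d_p$, has the law of the double sample of $p$.

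For countable $b\subseteq\theta$, say that $p$ \emph{reads} $b$ if for each $\xi\in b$ there is an event $B_\xi$ such that $p|B_\xi\Vdash\xi\in\dot a$ and $p|B_\xi^c\Vdash\xi\notin\dot a$, whenever these conditions are defined. The $B_\xi$ are unique up to null sets, and they also work for any $p'\leq^*p$. Define $f:2^{d_p}\to\mathcal P(b)$ by $f(y)=\{\xi\in b:y\in B_\xi\}$, and put
\[
c(p,b)=\Pr\big(f(y_0)=f(y_1)\big).
\]
This number is unchanged under $\leq^*$-extensions of $p$, and it cannot increase when $b$ grows.

\emph{Subclaim.} If $c(p,b)>0$, then some $p'\leq^*p$ reads a countable $b'\supseteq b$ with $c(p',b')<c(p,b)$.

\emph{Proof.} By Fubini's theorem we can fix $\rho_1$ so that, with $g(z)=f(L(z,\rho_1))$, the event $E=\{y:f(y)=g(y\re u)\}$ has positive measure.

There are $\xi<\theta$ and $r_0,r_1\leq p|E$ in $\PP_{v_0}$ such that $r_0\re u=r_1\re u$, $r_0\Vdash\xi\in\dot a$ and $r_1\Vdash\xi\notin\dot a$. Otherwise, by Observation 7(e), $p|E$ would force
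\[
\dot a=\{\xi:\text{some }r\leq p|E\text{ with }r\re u\in G_u\text{ forces }\xi\in\dot a\}\in V[G_u].
\]
Pad $r_0$ and $r_1$ so that they have the same $d,W,F$. Their marginals over $u$ remain equal. By Claim 8 there are $p_i\leq^*p$ with $r_i\ll p_i$. Let $\bar p$ have the same $d,W,F$ and the law $\frac12(\nu_{p_0}+\nu_{p_1})$. Then $\bar p\leq^*p$: the seed chooses between the two rules, and (iii) follows from Observation 7(g).

Choose events $E_i$ such that $\nu_{r_i}$ and $\nu_{\bar p}|E_i$ have the same null sets. Since $r_0$ and $r_1$ have the same marginal over $u$, the functions $\nu_{\bar p}(E_0\mid z)$ and $\nu_{\bar p}(E_1\mid z)$ are positive on the same set, up to a null set. By (3) for $\bar p$, we get $\Pr(y_0\in E_0,\ y_1\in E_1)>0$.

By Claim 10(a), some $p'\leq^*\bar p$ reads $b'=b\cup\{\xi\}$. Up to null sets, $E_0\subseteq E\cap B_\xi$ and $E_1\subseteq E\setminus B_\xi$. So when $y_0\in E_0$ and $y_1\in E_1$, almost surely $f(y_0)=f(y_1)$ while exactly one of $y_0,y_1$ lies in $B_\xi$. This proves the subclaim.

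Start with $b=\emptyset$ and apply the subclaim repeatedly, taking unions at countable limit stages. There is no strictly decreasing $\omega_1$-sequence of reals, so we reach $p$ and $b$ with $c(p,b)=0$.

Let $q_0$ have coordinates $d_p\cup\pi d_p$ and promises $F_p\cup\pi F_p$, and let $W_{q_0}$ be generated by $W_p\cup\pi W_p\cup\{v_0,v_1\}$. Let its law be that of $y_0\cup\pi y_1$ for the double sample of $p$. Then $\pi q_0=q_0$, and the left side of (2) is $\int\mathbb E(h\mid z)^2$, so $q_0$ is a twin. The condition $q_0\re v_0$ is a padding of $p$, so $q_0\leq p,\pi p$. Finally, the events $B_\xi\mathbin\triangle\pi B_\xi$, for $\xi\in b$, have union of measure $1$. By Observation 7(g), $q_0\Vdash\dot a\neq\pi\dot a$. $\square$

\textbf{Claim 16:} The set of twins is rich.

\textbf{Proof:} The union of a continuous sequence of twins is a twin, since $h$ can be approximated in $L^2$ by functions of finitely many coordinates over $v_0$.

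Let $q$ be a twin and $r\leq q$. By padding, assume that $d_r,W_r,F_r$ are $\pi$-invariant. By Claim 8, choose $r'\leq^*q$ with $r\ll r'$, and let $K^0$ be a $q$-rule with $K^0\nu_q=\nu_{r'}$. The $q$-rule
\[
K^1(y,\rho)=\pi K^0(\pi y,\rho)
\]
witnesses $\pi r'\leq^*q$. Since $u,v_0\in W_q$, the two rules agree over $u$, and we may write $K^j(y,\rho)\re v_0=k^j(y\re v_0,\rho)$.

Define a new rule whose seed consists of $\rho$ and two independent fair bits $j_0,j_1$. Its output $z$ is given by
\[
z\re v_0=k^{j_0}(y\re v_0,\rho),\qquad(\pi z)\re v_0=k^{j_1}((\pi y)\re v_0,\rho).\tag{4}
\]
These requirements agree over $u$. Equivalently, the rule follows $K^{j_0}$ over $v_0$ and $K^{1-j_1}$ over $v_1$, so it is a $q$-rule. Let $q'$ be $r$ with its law replaced by the law of $z$.

For $i<2$, the marginal of $\nu_{q'}$ over $v_i$ is the average of the marginals of $\nu_{r'}$ and $\nu_{\pi r'}$. Clause (iii) for a promise at $t\in v_i$ involves only coordinates over $v_i$. So $q'\leq^*q$ by Observation 7(g).

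With probability $\frac14$ we have $(j_0,j_1)=(0,1)$, and then $z=K^0(y,\rho)$. Hence $r\ll r'\ll q'$, and $q'|E\leq r$ for some event $E$.

It remains to see that $q'$ is a twin. Replacing $(y,j_0,j_1)$ by $(\pi y,j_1,j_0)$ preserves the distribution and replaces $z$ by $\pi z$. So $\pi q'=q'$. Given $h$, put $h_\rho(y)=\frac12\sum_{j<2}h(k^j(y\re v_0,\rho))$. By (4), the independence of the bits, (2) for $q$, and the Cauchy--Schwarz inequality,
\[
\int h\cdot(h\circ\pi)\,d\nu_{q'}=\iint h_\rho\cdot(h_\rho\circ\pi)\,d\nu_q\,d\rho
\geq\int\Big(\int h_\rho\,d\nu_q\Big)^2d\rho\geq\Big(\int h\,d\nu_{q'}\Big)^2.\quad\square
\]

\textbf{Claim 17:} Some $r\leq p^*,\pi p^*$ in $\PP_{\gamma+\eta}$ forces that $\dot a\neq\pi\dot a$ and $|\dot a\cap\pi\dot a|=\theta$.

\textbf{Proof:} Otherwise the twin $q_0$ of Claim 15 forces that $\dot a\cap\pi\dot a$ is bounded in $\theta$. Apply Claim 10(a) to the set of twins and a name for the bound. Since $cf(\theta)>\aleph_0$, we obtain a twin $q\leq^*q_0$ and $\delta<\theta$ with $q\Vdash\dot a\cap\pi\dot a\subseteq\delta$.

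Choose $\xi>\delta$ and an extension of $q$ forcing $\xi\in\dot a$. By Claim 16 there are a twin $q'\leq^*q$ and an event $E$ with $q'|E\Vdash\xi\in\dot a$. As $\dot a$ is a $\PP_{v_0}$-name, $(q'|E)\re v_0$ forces the same. By Observation 4(a), this condition is equivalent to $(q'|B)\re v_0$ for some event $B$ over $v_0$ of positive measure. Hence $q'|B\Vdash\xi\in\dot a$, and by symmetry $q'|\pi B\Vdash\xi\in\pi\dot a$. By (2),
\[
\nu_{q'}(B\cap\pi B)\geq\nu_{q'}(B)^2>0.
\]
Thus $q'|(B\cap\pi B)$ is an extension of $q$ forcing $\xi\in\dot a\cap\pi\dot a$, a contradiction. $\square$

\textbf{Proof of Main Claim 14:} Write $\A=\{a:V_2\models\varphi(a,c,s)\}$, where $c\in V$ and $s$ is a $\theta$-sequence of ordinals. By Claim 12(b), $s\in V[G_\beta]$ for some $\beta$. Suppose that some $a\in\A$ is not in $V[G_\beta]$.

By Claim 12(b) again, we find a condition $(m,p^*)$, with $\gamma=dom(m)\geq\beta$, a $\PP_\beta$-name $\dot s$ and a $\PP_\gamma$-name $\dot a$ such that:

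a. $p^*\Vdash_{\PP_\gamma}\dot a\in[\theta]^\theta\setminus V[G_\beta]$.

b. $(m,p^*)$ forces that $\varphi(\cdot,\check c,\dot s)$ defines a $\theta$-almost disjoint family containing $\dot a$.

Form $m^+$ and $\pi$ as above. If $n$ is a frame extending $m^+$, then $n^\pi(t)=\pi[n(\pi t)]$ also defines a frame extending $m^+$. The map $(n,p)\mapsto(n^\pi,\pi p)$ is an automorphism of the part of $\KK*\dot\PP$ below $m^+$. It fixes $\dot s$ and sends $\dot a$ to $\pi\dot a$. Therefore $(m^+,\pi p^*)\Vdash\varphi(\pi\dot a,\check c,\dot s)$.

Let $r$ be as in Claim 17. Then $(m^+,r)$ extends $(m,p^*)$ and forces that $\dot a$ and $\pi\dot a$ are distinct members of the family with intersection of size $\theta$. This contradicts (b). $\square$

\textbf{Proof of Theorem 2:} By Claim 12, it remains to show that no $\theta$-almost disjoint $\A\in V_1$ with $|\A|\geq\theta$ is maximal. We use the familiar argument for $\mathfrak b\leq\mathfrak a$. Fix distinct $a_i\in\A$ for $i<\theta$. By Main Claim 14 and Claim 12(b), there is $\beta$ such that $\A\subseteq V[G_\beta]$ and $(a_i:i<\theta)\in V[G_\beta]$. Let $x$ be as in Claim 13, and put
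\[
\delta_i=\min(x\setminus(i+1)),\qquad\zeta_i=\min\Big(a_i\setminus\big(\delta_i\cup\bigcup_{j<i}a_j\big)\Big).
\]
The $\zeta_i$ are well defined and distinct, so $y=\{\zeta_i:i<\theta\}$ has size $\theta$. It belongs to $V_1$ by Claim 12(d).

For $j<\theta$ we have $y\cap a_j\subseteq\{\zeta_i:i\leq j\}$. If $a$ is any other member of $\A$, then
\[
D=\{\delta<\theta:a\cap a_i\subseteq\delta\text{ for all }i<\delta\}
\]
is a club belonging to $V[G_\beta]$. For all large $i$ we have $\delta_i\in D$, and so $\zeta_i\notin a$. Hence $y$ meets every member of $\A$ in a set of size $<\theta$, and $\A$ is not maximal. $\square$

We turn to the existence result. It combines the pigeonhole argument behind Ulam matrices with sets that code their own initial segments. A similar use of self-coding appears in the Borel maximal eventually different family of [HwSh:1089].

\textbf{Proof of Theorem 3:} Work in $ZF$ and let $\theta=\mu^+$. A well-ordering of $\mathcal P(\mu)$ of type $\theta$ provides a sequence of surjections $e_\beta:\mu\to\beta$, for $0<\beta<\theta$. It follows that $\theta$ is regular and that its bounded subsets can be listed as $(s_\xi:\xi<\theta)$. For $i<\mu$ and $x\subseteq\theta$, put
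\[
a_{i,x}=\{\beta\in x\setminus\{0\}:x\cap\beta=s_{e_\beta(i)}\},\qquad
\mathcal B_i=\{a_{i,x}:x\subseteq\theta,\ |a_{i,x}|=\theta\}.
\]
If $\beta\in a_{i,x}\cap a_{i,x'}$, then $x\cap\beta=x'\cap\beta$. So each $\mathcal B_i$ is $\theta$-almost disjoint.

Every $y\in[\theta]^\theta$ contains a member of some $\mathcal B_i$. To see this, recursively let $\beta_j$, for $j<\theta$, be the least element of $y$ above all earlier $\beta_k$ and above the least $\xi$ with $s_\xi=\{\beta_k:k<j\}$. The set $x=\{\beta_j:j<\theta\}$ equals $\bigcup_{i<\mu}a_{i,x}$, so some $a_{i,x}$ has size $\theta$.

Let $\A_*$ be a partition of $\theta$ into $\theta$ sets of size $\theta$. By recursion on $i<\mu$, let $\A_i$ consist of those members of $\mathcal B_i$ which meet every member of $\A_*\cup\bigcup_{j<i}\A_j$ in a set of size $<\theta$. Then $\A=\A_*\cup\bigcup_{i<\mu}\A_i$ is $\theta$-almost disjoint and $|\A|\geq\theta$.

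Suppose that $y\in[\theta]^\theta$ meets every member of $\A$ in a set of size $<\theta$. Choose $i$ and $a\in\mathcal B_i$ with $a\subseteq y$. Then $a\in\A_i$ by definition, although $|a\cap y|=\theta$. This contradiction shows that $\A$ is maximal. $\square$

The two differences between Theorem 2 and the theorem of [HwSh:1168] leave the following problems.

\textbf{Question:} a. Is $ZF+DC_{\theta^+}+$``there are no $\theta$-mad families'' consistent relative to $ZFC$ for some regular $\theta>\aleph_0$?

b. What is the exact strength of the theory in Theorem 2(a) together with $|[\theta]^{<\theta}|=\theta$? By Theorem 3 and [HwSh:1168], it lies between an inaccessible and a supercompact cardinal.

\textbf{\large References}

[CJT] W. Chan, S. Jackson and N. Trang, Almost disjoint families under determinacy, Adv. Math. 437 (2024).

[Ha] J. D. Hamkins, Extensions with the approximation and cover properties have no new large cardinals, Fund. Math. 180 (2003), 257--277.

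[HwSh:1089] H. Horowitz and S. Shelah, A Borel maximal eventually different family, arXiv:1605.07123.

[HwSh:1090] H. Horowitz and S. Shelah, Can you take Toernquist's inaccessible away?, arXiv:1605.02419.

[HwSh:1145] H. Horowitz and S. Shelah, $\kappa$-Madness and definability, Math. Log. Quart. 68 (2022), 346--351; arXiv:1805.07048.

[HwSh:1168] H. Horowitz and S. Shelah, On the non-existence of $\kappa$-mad families, Arch. Math. Logic 62 (2023), 1033--1039; arXiv:1906.09538.

[LM] P. L\"ucke and S. M\"uller, $\Sigma_1$-definability at higher cardinals: Thin sets, almost disjoint families and long well-orders, arXiv:2110.01468.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111.

[Mi] W. Mitchell, Aronszajn trees and the independence of the transfer property, Ann. Math. Logic 5 (1972), 21--46.

[Sc] F. Schlutzenberg, Low level definability above large cardinals, arXiv:2401.01979.

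[To] A. T\"ornquist, Definability and almost disjoint families, Adv. Math. 330 (2018), 61--73.

\end{document}
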